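\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rev}{\rightleftharpoons}
\newcommand{\out}{\operatorname{out}}
\newcommand{\val}{\operatorname{val}}

\title{Function Computation with Chemical Reaction Networks at Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A chemical reaction network (CRN) that may never err computes exactly the semilinear functions, while a CRN that may err with small probability can simulate a Turing machine. Both results treat reactions as irreversible. In a closed vessel every reaction also runs backward, and the only answer that lasts is the one found in the equilibrium distribution.

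We determine what can be computed there. A predicate is decided with bounded error at equilibrium if and only if it is semilinear. A function $f:\N^k\to\N^l$ is computed with bounded error at equilibrium if and only if it is semilinear and adding one copy of an already plentiful input changes its value by a bounded amount. The limitation holds for every detailed-balanced or complex-balanced CRN, with any real rate constants and any initial context, even if the volume and temperature are adjusted gradually with the input. In particular, no CRN multiplies exactly or tests primality at equilibrium.

Finally, on inputs of size $n$ at finite density, energies of $O(\log n)$ thermal units suffice for all these functions, and energies of $o(\log n)$ suffice for almost none. Reversible networks that are driven away from equilibrium decide every logarithmic-space predicate at steady state.
\end{abstract}

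\section{Introduction}

A finite chemical reaction network (CRN) can be read as a program whose inputs and outputs are molecular counts. Its power depends on what we ask of it. If it must stabilize to the right answer whatever the order of reactions, then it decides exactly the semilinear predicates, as Angluin, Aspnes and Eisenstat proved~\cite{AAE06}. Chen, Doty and Soloveichik~\cite{CDS} showed that it then computes exactly the functions with semilinear graphs. If a small probability of error is allowed, a CRN can simulate a Turing machine~\cite{AAE08,SCWB}. The extra power comes from kinetics: the network concludes that a species is absent when a slow reaction wins a race against a fast one.

These results describe idealized reactions that never run backward. A real mixture with no supply of fuel relaxes to thermodynamic equilibrium, where the outcomes of all races have been forgotten. This has motivated the search for molecular programs whose equilibrium is itself the answer. Thermodynamic binding networks evaluate Boolean formulas in their most favorable configurations~\cite{TBN}. Detailed-balanced CRNs implement Boltzmann machines~\cite{CBM,Poole} and approximate arbitrary distributions~\cite{COAW}, with a network that grows with the object represented. Ouldridge~\cite{Ouldridge} analyzed a parity network at equilibrium and observed that its binding energies must grow logarithmically with the size of the system. Recently Kini and Doty~\cite{KD} showed that every semilinear function can be computed by a network that tolerates reverse reactions, provided that these eventually stop. To our knowledge, the analogue of the theorem of~\cite{CDS} has been missing: which functions can a single network compute, on all inputs, when the reverse reactions never stop?

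We say that a CRN computes $f$ \emph{at equilibrium} if, for every input $x$, a sample from its equilibrium distribution has output $f(x)$ with probability at least $\frac12+\varepsilon$. For example, $2X\rev Y$ computes $\lfloor x/2\rfloor$ if the temperature is lowered logarithmically with $x$. We allow such adjustments. The volume and all energies may depend on the input in any way that changes little when one molecule is added to a large input.

There is reason to expect more than semilinear behavior. Consider
\begin{equation}\label{eq:example}
L^0+X_1+X_2\rev L^1+X_3+X_4
\end{equation}
with equal rate constants, started with one $L^0$. At equilibrium the odds of $L^1$ against $L^0$ are $x_1x_2$ to $(x_3+1)(x_4+1)$. Thus entropy multiplies, and the more likely vote decides a predicate that is not semilinear. The two votes are nearly tied near the boundary of this predicate, but one might hope that a larger network could widen the margin.

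We show that none can. \emph{The predicates decidable at equilibrium are exactly the semilinear ones. The functions computable at equilibrium are exactly the semilinear functions that are eventually Lipschitz} (Theorem~\ref{thm:main}). The last condition says that once an input count exceeds some constant, increasing it by one changes the output by a bounded amount. So permitting error, which takes irreversible networks from semilinear functions to Turing universality, gains nothing at equilibrium, and some stably computable functions are lost. Of the three opening examples of~\cite{CDS}, the functions $\lfloor x/2\rfloor$ and $\max(x_1,x_2)$ are computable at equilibrium. The function equal to $x_2$ if $x_1>x_2$, and to $0$ otherwise, is not. It is the same example whose network is found in~\cite{CDS} to misbehave under mass-action kinetics. Our class is a discrete counterpart of the positive-continuous piecewise linear functions, which characterize rate-independent computation with real concentrations~\cite{CDRS}.

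The semilinearity proof of~\cite{AAE06} pumps stable configurations, and at equilibrium there need be none. Reversible reachability is known to be semilinear~\cite{ES}, but~\eqref{eq:example} shows that this is not enough. We pump the whole distribution instead. An exchange property of reachability classes shows that at equilibrium each species is either scarce or sharply concentrated around a large value. Changing the input in a direction that the plentiful species can absorb then barely changes the distribution of the scarce ones. Since the error is bounded away from $\frac12$, the answer cannot change either, much as in Rabin's theorem on automata with an isolated cut point~\cite{Rabin}. This makes the graph of the function locally periodic, and a criterion of Muchnik~\cite{Muchnik} gives semilinearity.

In the last part of the paper we examine the physical assumptions. Our construction uses energies of $O(\log n)$ thermal units on inputs of size $n$. At finite density, energies of $o(\log n)$ allow only functions that ignore all but a constant number of copies of each input (Theorem~\ref{thm:energy}). This extends Ouldridge's observation from one network to all networks. We also show that reversible networks without the balance condition decide every logarithmic-space predicate at steady state (Theorem~\ref{thm:driven}). Hence the limitation is due to equilibrium itself, rather than to reversibility or to reading the output from a stationary distribution.

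\section{Preliminaries}

We write $\|\cdot\|$ for the $\ell_1$ norm and $e_i$ for the $i$th unit vector. Inequalities and minima of vectors are taken coordinatewise. For $A\subseteq\Lambda$ and $c\in\Z^\Lambda$, let $c_A$ be the restriction of $c$ to $A$, and let $1_A$ be the indicator vector of $A$. We identify $\Z^A$ with the vectors that vanish outside $A$. We write $g\sqsubseteq h$ if each coordinate of $g$ lies between $0$ and the same coordinate of $h$, inclusive.

A sequence in $\N^d$ is \emph{monotone} if each coordinate is constant or strictly increasing. Every sequence has a monotone subsequence, and every subset of $\N^d$ has finitely many minimal elements (Dickson's lemma). We reindex subsequences by $t=0,1,2,\dots$ without comment.

A set is \emph{linear} if it has the form $b+\N p_1+\dots+\N p_r$ with $b,p_j\in\N^d$, and \emph{semilinear} if it is a finite union of linear sets. The semilinear sets are those definable in Presburger arithmetic~\cite{GS}. Each is a finite union of linear sets whose periods $p_j$ are linearly independent~\cite{ES}. A function is semilinear if its graph is. We call $f:\N^k\to\N^l$ \emph{eventually Lipschitz} if there are constants $T,C$ such that
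\[
\|f(x+e_i)-f(x)\|\le C\qquad\text{whenever }x(i)\ge T.
\]
If this holds with $C=0$, then $f$ is a \emph{cut-off} function.

A \emph{section} of $F\subseteq\N^d$ is a subset of $\N^{d-1}$ obtained by fixing one coordinate. The set $F$ is \emph{$v$-periodic in $X$} if $p\in F\iff p+v\in F$ whenever $p$ and $p+v$ both lie in $X$.

\begin{theorem}[Muchnik~\cite{Muchnik}; see also~\cite{BHMV}]\label{thm:muchnik}
Suppose that all sections of $F\subseteq\N^d$ are semilinear, and that there is a finite set $\mathcal V\subseteq\N^d\setminus\{0\}$ with the following property. For every $R$ and all but finitely many $p\in\N^d$, the set $F$ is $v$-periodic in $p+\{0,\dots,R\}^d$ for some $v\in\mathcal V$. Then $F$ is semilinear.
\end{theorem}

\subsection{Chemical reaction networks and their equilibria}

A CRN consists of a finite set $\Lambda$ of species and finitely many reactions $r\to p$ with $r,p\in\N^\Lambda$. A reaction applies to a configuration $c\in\N^\Lambda$ if $c\ge r$, and it yields $c-r+p$. With rate constant $\kappa>0$ in volume $V$, it fires with propensity $\kappa V^{1-\|r\|}\prod_S c(S)!/(c(S)-r(S))!$. The CRN is \emph{closed} if the species have positive masses that every reaction conserves.

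Given \emph{activities} $\lambda\in\mathbb R_{>0}^\Lambda$, define the flow of $r\to p$ to be $\kappa V^{1-\|r\|}\prod_S\lambda_S^{r(S)}$. The CRN is \emph{detailed balanced} at $\lambda$ if each reaction has a reverse with the same flow. Thermodynamics imposes this condition on an undriven dilute solution. There $\lambda_S=Ve^{-\beta E_S}$, where $E_S$ is the energy of $S$ and $\beta$ is the inverse temperature, and the rate constants of $r\to p$ and $p\to r$ have ratio $e^{\beta E\cdot(r-p)}$. More generally, the CRN is \emph{complex balanced} at $\lambda$ if, for every $y\in\N^\Lambda$, the reactions with reactants $y$ and the reactions with products $y$ have equal total flow.

In a complex-balanced CRN reachability is symmetric~\cite{Horn}, and we denote it by $\sim$. It is a \emph{congruence}: an equivalence relation such that $c\sim c'$ implies $c+z\sim c'+z$ for all $z\in\N^\Lambda$. Started in any class of $\sim$, the Markov chain converges to the distribution on that class proportional to
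\begin{equation}\label{eq:weight}
w_\lambda(c)=\prod_{S\in\Lambda}\frac{\lambda_S^{c(S)}}{c(S)!}
\end{equation}
(see~\cite{ACK,ACKK}). We call this the \emph{equilibrium distribution}. A class may be infinite, but the weights are summable, so it always has a \emph{mode}, meaning a configuration of largest weight.

\subsection{Computation at equilibrium}

As in~\cite{CDS}, we fix input species $X_1,\dots,X_k$, a disjoint set $\Gamma$ of $l$ output species, and an initial context $\sigma\in\N^\Lambda$. We identify $x\in\N^k$ with the configuration having $x(i)$ copies of $X_i$. The initial configuration is $\sigma+x$, and $n=\|x\|$.

A \emph{schedule} assigns to each $x$ a volume and rate constants under which the CRN is complex balanced at some $\lambda(x)$. We require that it vary slowly:
\begin{equation}\label{eq:slow}
\lambda_S(x+e_i)/\lambda_S(x)\to1\quad\text{as }\|x\|\to\infty,\quad\text{for all $S$ and $i$.}
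\end{equation}
This includes fixed conditions. It also includes fixed energies with, for instance, $V=(n+2)^a$ and $\beta=b\ln(n+2)$, or $\beta=\sqrt n$. Some such requirement is needed, since otherwise the rate constants of $L^0\rev L^1$ could simply encode the answer.

Let $\pi_x$ be the equilibrium distribution on the class of $\sigma+x$ with activities $\lambda(x)$. The CRN \emph{computes $f$ at equilibrium} if there are a schedule and an $\varepsilon>0$ such that $\pi_x(c_\Gamma=f(x))\ge\frac12+\varepsilon$ for all $x$. To \emph{decide} a predicate, we designate yes-voting and no-voting species. We then require that, with probability at least $\frac12+\varepsilon$, some voter is present and all voters present are correct.

It is convenient to treat both cases together. A \emph{readout} consists of $\Gamma$ and a set $\Omega\subseteq\N^\Lambda$ such that, for some $T$, membership of $c$ in $\Omega$ depends only on $\min(c,T1_\Lambda)$. Put $\out(c)=c_\Gamma$ if $c\in\Omega$, and $\out(c)=\bot$ otherwise. The readout computes $f:\N^k\to\N^l\cup\{\bot\}$ if
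\begin{equation}\label{eq:computes}
\pi_x(\out(c)=f(x))\ge\tfrac12+\varepsilon\quad\text{for all }x.
\end{equation}
The graph of such an $f$ is $\{(x,f(x)):f(x)\ne\bot\}$, and we set $\bot+y=\bot$. Functions are the case $\Omega=\N^\Lambda$. Predicates are the case where $l=0$ and $\Omega$ is the set of configurations that vote yes.

\section{Exactly the eventually Lipschitz semilinear functions can be computed at equilibrium}

Sections~\ref{sec:classes}--\ref{sec:lip} prove the limitation. They use only that $\sim$ is a congruence, together with \eqref{eq:weight}, \eqref{eq:slow} and \eqref{eq:computes}. Section~\ref{sec:construction} gives the matching construction.

\subsection{Reachability classes}\label{sec:classes}

Two equivalent configurations can always be moved toward each other by opposite bounded steps. The proof is the usual finiteness argument for Graver bases~\cite{Graver,CTV}. The conclusion resembles the exchange axiom of discrete convex analysis~\cite{Murota}.

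\begin{lemma}\label{lem:exchange}
For every congruence $\sim$ on $\N^\Lambda$ there is a finite set $\mathcal G$ of triples $(z,p,q)$ of configurations, each with $z+p\sim z+q$, such that the following holds. If $c\sim c'$ and $c(S)\ne c'(S)$, then some triple in $\mathcal G$ has $z+p\le c$ and $z+q\le c'$, and $g=q-p$ satisfies $g\sqsubseteq c'-c$ and $g(S)\ne0$. In particular,
\[
c+g\sim c\qquad\text{and}\qquad c'-g\sim c'.
\]
\end{lemma}

\begin{proof}
For each $S$, put in $\mathcal G$ the finitely many minimal elements of
\[
\{(z,p,q): z+p\sim z+q,\ p(S)+q(S)>0\}.
\]
Given $c$ and $c'$, let $\hat z=\min(c,c')$. The triple $(\hat z,c-\hat z,c'-\hat z)$ lies in this set, so it dominates a minimal element $(z,p,q)$. Since $c-\hat z$ and $c'-\hat z$ have disjoint supports, so do $p$ and $q$. Hence $g\sqsubseteq c'-c$ and $g(S)\neq0$. Adding $c-z-p$ or $c'-z-q$ to both sides of $z+p\sim z+q$ gives the last assertion.
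\end{proof}

From now on $B$ bounds $\|g\|$ for the moves that Lemma~\ref{lem:exchange} provides for reachability. Such an exchange increases the product of the weights.

\begin{lemma}\label{lem:concave}
If $c,c'\in\N^\Lambda$, $g\sqsubseteq c'-c$ and $g(S)\ne0$, then for any activities,
\[
\frac{w(c+g)\,w(c'-g)}{w(c)\,w(c')}\ \ge\ \frac{\max(c(S),c'(S))}{\min(c(S),c'(S))+\|g\|}.
\]
\end{lemma}

\begin{proof}
The activities cancel. In each coordinate, counts $a\ge b$ are replaced by $a-s$ and $b+s$, where $0\le s\le a-b$. This contributes $\prod_{j=0}^{s-1}\frac{a-j}{b+s-j}$, and every factor is at least $1$. Keep the first factor in coordinate $S$.
\end{proof}

Next we describe reachability when the species in $J\subseteq\Lambda$ are available without limit. For $c,c'\in\Z^J\times\N^{\Lambda\setminus J}$, write $c\approx_Jc'$ if $c+s1_J\sim c'+s1_J$ for all large $s$. This equivalence relation is preserved by adding any vector of $\Z^J\times\N^{\Lambda\setminus J}$ to both sides. Let
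\[
L_J(z)=\{h\in\Z^J: z+h\approx_Jz\}.
\]
It follows that $L_J(z)$ is a subgroup of $\Z^J$ and is nondecreasing in $z$. It is unchanged if we add a vector of $\Z^J$ to $z$, or replace $z$ by a $\approx_J$-equivalent vector.

\begin{lemma}\label{lem:local}
Let $J\subseteq\Lambda$.
\begin{enumerate}
\item[(a)] There is an $M$ such that $c\approx_Jc'$ implies $c\sim c'$ whenever $c,c'\ge M1_J$.
\item[(b)] There are only finitely many distinct groups $L_J(z)$ with $z\in\N^\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply Lemma~\ref{lem:exchange} to the congruence $\approx_J$ on $\N^\Lambda$. Choose $s$ such that $z+p+s1_J\sim z+q+s1_J$ for all the resulting triples, and choose $M\ge s+\|z+p\|$ for all of them. Suppose $c\neq c'$. The lemma supplies a triple with $z+p\le c$, so $z+p+s1_J\le c$ and therefore $c\sim c+g$. The configuration $c+g$ lies coordinatewise between $c$ and $c'$, so it is at least $M1_J$, and it is closer to $c'$. Induct on the distance.

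(b) Otherwise a monotone sequence of vectors $z$ would give a strictly increasing infinite chain of subgroups of $\Z^J$.
\end{proof}

\subsection{Pumping the equilibrium distribution}

Consider activities $\lambda_t$ and a monotone sequence of configurations $m_t$. Let $J$ be the set of species on which $m_t$ increases; we call them \emph{plentiful}. Let $K=\Lambda\setminus J$, and let $a_0$ be the constant value of $(m_t)_K$. Write $w_t$ for the weight under $\lambda_t$, and $\pi_t$ for the equilibrium distribution on the class of $m_t$. Define
\[
H=\{g\in\Z^\Lambda:m_t+g\approx_Jm_t\},\qquad L=H\cap\Z^J=L_J(m_t),\qquad \rho_t(g)=\frac{w_t(m_t+g)}{w_t(m_t)}.
\]
The sets $H$ and $L$ depend only on $J$ and $a_0$. Every $c\sim m_t$ has $c-m_t\in H$. Conversely, by Lemma~\ref{lem:local}(a), each fixed $g\in H$ has $m_t+g\sim m_t$ for large $t$.

Call $(\lambda_t,m_t)$ \emph{centered} if $\limsup_t\rho_t(g)\le1$ for every $g\in H$. A monotone sequence of modes is centered. All limits below are as $t\to\infty$.

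\begin{lemma}\label{lem:conc}
Let $(\lambda_t,m_t)$ be centered, and let $c$ have distribution $\pi_t$. Then the distributions of $c_K$ are tight, and $c(S)/m_t(S)\to1$ in probability for each $S\in J$.
\end{lemma}

\begin{proof}
Choose $\eta_t\to0$ such that $\rho_t(g)\le1+\eta_t$ for all $g\in H$ with $\|g\|\le B$. Let $c\sim m_t$ and $c(S)\ne m_t(S)$. Lemma~\ref{lem:exchange} gives a move $g$ from $c$ toward $m_t$ with $c+g\sim c$ and $-g\in H$. By Lemma~\ref{lem:concave},
\begin{equation}\label{eq:gain}
\frac{w_t(c+g)}{w_t(c)}\ \ge\ \frac1{1+\eta_t}\cdot\frac{\max(c(S),m_t(S))}{\min(c(S),m_t(S))+B}.
\end{equation}

Let $S\in K$ and $R>a_0(S)$. Apply one such move to every $c$ with $c(S)\ge R$. Each configuration has at most $(2B+1)^{|\Lambda|}$ preimages, so
\[
\pi_t(c(S)\ge R)\le(2B+1)^{|\Lambda|}(1+\eta_t)(a_0(S)+B)/R.
\]
This proves tightness.

Let $S\in J$, and fix $\delta\in(0,1)$ and $s\in\N$. Apply $s$ successive moves to every $c$ with $|c(S)-m_t(S)|\ge\delta m_t(S)$. For large $t$, the count of $S$ stays at distance at least $\delta m_t(S)/2$ from $m_t(S)$. By \eqref{eq:gain}, each move then multiplies the weight by at least $1+\delta/4$. The total displacement has norm at most $sB$, so
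\[
\limsup_t\ \pi_t\bigl(|c(S)-m_t(S)|\ge\delta m_t(S)\bigr)\le(2sB+1)^{|\Lambda|}(1+\delta/4)^{-s}.
\]
The right side tends to $0$ as $s\to\infty$.
\end{proof}

The next lemma has two parts. The scarce species are insensitive to a small change in the plentiful ones. An output count can be predictable only if the scarce species determine it.

\begin{lemma}\label{lem:shape}
Let $(\lambda_t,m_t)$ be centered.
\begin{enumerate}
\item[(a)] Let $u\in\Z^J$, and suppose $\lambda'_t/\lambda_t\to1$ coordinatewise. Then $(\lambda'_t,m_t+u)$ is centered, after discarding finitely many terms. If $\pi'_t$ is its equilibrium distribution, the distributions of $c_K$ under $\pi_t$ and $\pi'_t$ are at total variation distance $o(1)$.
\item[(b)] Suppose that $\pi_t(c_\Gamma=y_t)\ge\frac12+\varepsilon$ for some vectors $y_t$. Then $h_\Gamma=0$ for all $h\in L$. There is a function $\psi$ such that $g_\Gamma=\psi(a_0+g_K)$ for all $g\in H$. The sequence $y_t-(m_t)_\Gamma$ is bounded.
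\end{enumerate}
\end{lemma}

\begin{proof}
We first show that for each fixed $g\in H$ and any sets $A_t\subseteq\Z^J\times\{a_0\}$,
\begin{equation}\label{eq:shift}
\pi_t(A_t+g)=\rho_t(g)\,\pi_t(A_t)+o(1).
\end{equation}
By Lemma~\ref{lem:conc}, we can choose $\delta_t\to0$ so slowly that $\delta_tm_t(S)\to\infty$ and, with probability $1-o(1)$, $|c(S)-m_t(S)|\le\delta_tm_t(S)$ for all $S\in J$. Call $c\in A_t$ typical if it satisfies these inequalities with $2\delta_t$ in place of $\delta_t$. The other elements of $A_t$ contribute $o(1)$ to both sides of~\eqref{eq:shift}, because $\rho_t(g)$ is bounded.

For typical $c$ we have $c+g\approx_Jc$, since $c-m_t\in\Z^J$. Thus $c+g\sim c$ for large $t$, by Lemma~\ref{lem:local}(a), and either both or neither lie in the class of $m_t$. Also, \eqref{eq:weight} gives $w_t(c+g)/w_t(c)=(1+o(1))\rho_t(g)$, uniformly over typical $c$. Summing proves~\eqref{eq:shift}.

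Every possible value of $c_K$ has the form $a=a_0+g_K$ with $g\in H$. For each such $a$, fix one such vector $g^a$.

(a) The new sequence has the same $J$, $a_0$ and $H$, and its ratios are $\rho'_t(g)=(1+o(1))\rho_t(g)$. So it is centered. Put $p_t=\pi_t(c_K=a_0)$ and $p'_t=\pi'_t(c_K=a_0)$. By~\eqref{eq:shift},
\[
\pi_t(c_K=a)=\rho_t(g^a)p_t+o(1),\qquad\pi'_t(c_K=a)=\rho_t(g^a)p'_t+o(1).
\]
Any subsequence has a further subsequence along which $p_t\to p$, $p'_t\to p'$, and $\rho_t(g^a)\to\rho(a)$ for all $a$. Tightness gives $p\sum_a\rho(a)=1=p'\sum_a\rho(a)$. Hence $p=p'$, and both distributions converge to the same probability distribution. This proves (a).

(b) Let $h\in L$. Since $h$ is supported on $J$, we have $\rho_t(h)\rho_t(-h)\to1$. Both factors are at most $1+o(1)$, so $\rho_t(h)\to1$. For each $a$ it follows that $g^a+h\in H$ and $\rho_t(g^a+h)=(1+o(1))\rho_t(g^a)$. Apply~\eqref{eq:shift}, with $g^a$ and with $g^a+h$, to $A_t=\{c\in\Z^J\times\{a_0\}:(c+g^a)_\Gamma=y_t\}$. We obtain
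\[
\pi_t(c_K=a,\ c_\Gamma=y_t+h_\Gamma)=\pi_t(c_K=a,\ c_\Gamma=y_t)+o(1).
\]
By tightness we may sum over $a$, which gives $\pi_t(c_\Gamma=y_t+h_\Gamma)\ge\frac12+\varepsilon-o(1)$. Two different values cannot both have probability above $\frac12$, so $h_\Gamma=0$.

If $g,g'\in H$ agree on $K$, then $g'-g\in L_J(m_t+g)=L$, so they agree on $\Gamma$. This defines $\psi$. Every $c\sim m_t$ has $c_\Gamma=(m_t)_\Gamma+\psi(c_K)$, so tightness of $c_K$ implies that $y_t-(m_t)_\Gamma$ is bounded.
\end{proof}

Now fix a readout that computes $f$ in the sense of~\eqref{eq:computes}. A \emph{regular sequence} is a nonconstant monotone sequence of inputs $x_t$, together with a monotone sequence $m_t$ of modes of $\pi_{x_t}$. Every unbounded sequence of inputs has a regular subsequence. We write $z_t=\sigma+x_t$ and $\lambda_t=\lambda(x_t)$. We let $I$ be the set of input species on which $x_t$ increases, and keep the notation $J,K,H,L$ for $m_t$.

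\begin{lemma}\label{lem:pump}
Take a regular sequence. Let $v\in\Z^I$ and $u\in\Z^J$ satisfy $z_t+v\sim m_t+u$ for all large $t$. Then $f(x_t+v)=f(x_t)+u_\Gamma$ for all large $t$.
\end{lemma}

\begin{proof}
By~\eqref{eq:slow}, Lemma~\ref{lem:shape}(a) applies with $\lambda'_t=\lambda(x_t+v)$, and then $\pi'_t=\pi_{x_t+v}$. Under both distributions, all plentiful species exceed the threshold of the readout with probability $1-o(1)$. When they do, membership in $\Omega$ is determined by $c_K$. So for large $t$ with $f(x_t)=\bot$ we have $\pi'_t(\out(c)=\bot)>\frac12$, and hence $f(x_t+v)=\bot$.

If infinitely many $t$ have $f(x_t)\neq\bot$, apply Lemma~\ref{lem:shape}(b) along them. We get $c_\Gamma=(m_t)_\Gamma+\psi(c_K)$ under $\pi_t$, and $c_\Gamma=(m_t+u)_\Gamma+\psi(c_K)$ under $\pi'_t$. Thus $\pi'_t(\out(c)=f(x_t)+u_\Gamma)\ge\frac12+\varepsilon-o(1)$, which identifies $f(x_t+v)$.
\end{proof}

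\subsection{Semilinearity}

For a regular sequence put $\bar v=z_1-z_0$ and $\bar u=m_1-m_0$. These vectors are nonnegative, with supports exactly $I$ and $J$. From $z_0\sim m_0$ and $z_1\sim m_1$ we get
\begin{equation}\label{eq:trade}
z_0+\bar v\sim z_0+\bar u\qquad\text{and}\qquad m_0+\bar v\sim m_0+\bar u.
\end{equation}
Muchnik's criterion needs a finite list of periods. The next lemma provides one.

\begin{lemma}\label{lem:periods}
There is a finite family $\mathcal P$ of subgroups of $\Z^k\times\Z^l$ such that every regular sequence has a subsequence for which some $P\in\mathcal P$ satisfies the following.
\begin{enumerate}
\item[(i)] For each $(v,y)\in P$, we have $f(x_t+v)=f(x_t)+y$ for all large $t$.
\item[(ii)] For all $t<t'$ there is a $y$ with $(x_{t'}-x_t,y)\in P$ and $f(x_{t'})=f(x_t)+y$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:shape}(b), we may pass to a subsequence on which either $f(x_t)$ is always $\bot$, or $f(x_t)-(m_t)_\Gamma$ is constant. Let $U=I\cup J$. All the groups $L_U(z_t)$ equal $L_U(z_0)$. Define
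\[
P=\{(v,u_\Gamma):v\in\Z^I,\ u\in\Z^J,\ v-u\in L_U(z_0)\}.
\]
By Lemma~\ref{lem:local}(b), only finitely many groups arise in this way.

For (ii), take $v=z_{t'}-z_t$ and $u=m_{t'}-m_t$. Then $z_t+v\sim m_t+u\sim z_t+u$, so $v-u\in L_U(z_t)$, and $y=u_\Gamma$ is as required.

For (i), let $v\in\Z^I$ and $u\in\Z^J$ have $v-u\in L_U(z_0)$. Then $z_t+v\approx_Uz_t+u\approx_Um_t+u$. Take $M$ from Lemma~\ref{lem:local}(a) for the set $U$. For large $t$ we have $z_t+v\ge z_0+2M\bar v$ and $m_t+u\ge m_0+2M\bar u$. Applying~\eqref{eq:trade} $M$ times to each gives
\[
z_t+v\sim z_t+v-M\bar v+M\bar u,\qquad m_t+u\sim m_t+u-M\bar u+M\bar v.
\]
The two right sides are $\approx_U$-equivalent, and both are at least $M1_U$. Hence $z_t+v\sim m_t+u$, and Lemma~\ref{lem:pump} applies.
\end{proof}

\begin{lemma}\label{lem:semilinear}
If a readout computes $f$ at equilibrium, then the graph $F$ of $f$ is semilinear.
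\end{lemma}

\begin{proof}
We induct on $k+l$, the case $k+l=0$ being trivial. To fix an input coordinate to $s$, move $s$ copies of that input into the initial context and restrict the schedule. To fix the count of an output $Y$ to $s$, remove $Y$ from $\Gamma$ and intersect $\Omega$ with $\{c:c(Y)=s\}$. In both cases we obtain a readout computing a function whose graph is the corresponding section of $F$. So all sections are semilinear.

For $P\in\mathcal P$, let $P^*=\{(v,y):(v,y')\in P\text{ for some }y'\}$. Consider all intersections of groups of the forms $P$ and $P^*$, including the empty intersection $\Z^{k+l}$. There are finitely many. From each one that contains a nonzero nonnegative vector, choose one such vector. Let $\mathcal V$ be the set of chosen vectors.

Suppose that the periodicity condition of Theorem~\ref{thm:muchnik} fails for some $R$. Then there is a nonconstant monotone sequence $p_t=(x_t,y_t)$ such that $F$ has no period from $\mathcal V$ in any of the boxes $p_t+\{0,\dots,R\}^{k+l}$. If $x_t$ were constant, these boxes would eventually miss $F$, and every vector would be a period. So $x_t$ is not constant.

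For each $s\in\{0,\dots,R\}^k$ in turn, pass to a subsequence on which Lemma~\ref{lem:periods} holds for the inputs $x_t+s$, with group $P_s$. Its conclusions survive passage to further subsequences. We may also arrange that each $s$ is of one of two kinds:
\begin{itemize}
\item \emph{near}: $f(x_t+s)\ne\bot$ for all $t$, and $f(x_t+s)-y_t$ is constant;
\item \emph{far}: $f(x_t+s)=\bot$ for all $t$, or $\|f(x_t+s)-y_t\|\to\infty$.
\end{itemize}
By (ii), the nonzero nonnegative vector $p_1-p_0$ belongs to
\[
Q=\bigcap_{s\text{ near}}P_s\ \cap\bigcap_{s\text{ far}}P_s^*.
\]
Hence $Q$ contains some $(v,y)\in\mathcal V$.

Let $t$ be large. Consider two points of the $t$th box that differ by $(v,y)$, the first having input part $x_t+s$. If $s$ is near, then (i) gives $f(x_t+s+v)=f(x_t+s)+y$, so both points or neither lie in $F$. If $s$ is far, then (i) gives $f(x_t+s+v)=f(x_t+s)+y'$ for a vector $y'$ independent of $t$. Both values are then $\bot$ or far from $y_t$, so neither point lies in $F$. Thus $F$ is $(v,y)$-periodic in the box, a contradiction. Theorem~\ref{thm:muchnik} completes the induction.
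\end{proof}

\subsection{The Lipschitz condition}\label{sec:lip}

We now show that one more copy of a plentiful input cannot move the output far. The argument follows the pattern of proximity theorems in integer programming~\cite{CGST}.

\begin{lemma}\label{lem:lip}
Every $f:\N^k\to\N^l$ computable at equilibrium is eventually Lipschitz.
\end{lemma}

\begin{proof}
Otherwise there are an index $i$ and a regular sequence with $X_i\in I$ and $\|f(x_t+e_i)-f(x_t)\|\to\infty$. Let $m'_t$ be a mode for the input $x_t+e_i$, with weight function $w'_t$. Write $m_t=r_t+p_t$ and $m'_t=r_t+q_t$, where $r_t=\min(m_t,m'_t)$. Pass to a subsequence on which $r_t$, $p_t$ and $q_t$ are monotone. By Lemma~\ref{lem:shape}(b), applied to both sequences of modes, $(m'_t-m_t)_\Gamma$ is unbounded.

Put $\bar p=p_1-p_0$, $\bar q=q_1-q_0$ and $g=\bar q-\bar p$. Since $p_t$ and $q_t$ have disjoint supports, $g\sqsubseteq m'_t-m_t$ for $t\ge1$. Moreover, $g(S)\ne0$ exactly when $|m'_t(S)-m_t(S)|\to\infty$. In particular $g_\Gamma\ne0$.

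For every $t$ we have $r_t+p_t+e_i\sim z_t+e_i\sim r_t+q_t$. Using this for $t=0$ and $t=1$ gives
\begin{align*}
m_1+g+e_i&=r_1+p_0+e_i+\bar q\ \sim\ r_1+q_0+\bar q=m'_1\ \sim\ m_1+e_i,\\
m'_1-g&=r_1+q_0+\bar p\ \sim\ r_1+p_0+e_i+\bar p=m_1+e_i\ \sim\ m'_1.
\end{align*}
Thus $m_t+g+e_i\sim m_t+e_i$ and $m'_t-g\sim m'_t$ for all $t\geq1$. Since $\bar v\ge e_i$ and $m_t+g\ge m_0$, equation~\eqref{eq:trade} gives
\[
m_t+g+\bar u\ \sim\ m_t+g+\bar v\ \sim\ m_t+\bar v\ \sim\ m_t+\bar u.
\]
As $\bar u\in\Z^J$, this shows $g\in H$. So $m_t+g\sim m_t$ for large $t$.

Let $g(S)\ne0$. Both $m_t$ and $m'_t$ are modes, so \eqref{eq:slow} and Lemma~\ref{lem:concave} give
\[
1\ \ge\ \frac{w_t(m_t+g)}{w_t(m_t)}\cdot\frac{w'_t(m'_t-g)}{w'_t(m'_t)}\ \ge\ (1-o(1))\,\frac{\max(m_t(S),m'_t(S))}{\min(m_t(S),m'_t(S))+\|g\|}.
\]
The maximum tends to infinity, so the minimum does too, and $S\in J$. Therefore $g\in H\cap\Z^J=L$. Since $g_\Gamma\ne0$, this contradicts Lemma~\ref{lem:shape}(b).
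\end{proof}

\subsection{The construction}\label{sec:construction}

The general construction of~\cite{CDS} lets a predicate choose between affine pieces, and by Lemma~\ref{lem:lip} this cannot work in general at equilibrium. Instead we compile $f$ into a feedforward circuit. As in~\cite{CDS,CDRS}, integers are represented as differences of two counts.

A \emph{circuit} is an acyclic network of gates whose wires carry natural numbers. Its sources are the inputs $x(i)$ and constants, and each wire enters at most one gate. There are five kinds of gate:
\begin{itemize}
\item \emph{copy}, $a\mapsto(a,a)$;
\item \emph{sum}, $(a,b)\mapsto a+b$;
\item \emph{min}, $(a,b)\mapsto\min(a,b)$;
\item \emph{divide}, $a\mapsto\lfloor a/d\rfloor$ for a constant $d\geq 1$;
\item \emph{switch}, which maps $(a,b)$ to $a$ if $b>0$ and to $0$ otherwise.
\end{itemize}
Let $\mathcal D$ be the set of functions $F-G:\N^k\to\Z$ such that $F$ and $G$ are computed by circuits.

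\begin{lemma}\label{lem:circuit}
Every eventually Lipschitz semilinear function $f:\N^k\to\N$ belongs to $\mathcal D$.
\end{lemma}

\begin{proof}
The set $\mathcal D$ contains the constants and coordinates, and it is closed under sums and negation. It is closed under minimum and rounded division because
\begin{align*}
\min(F-G,F'-G')&=\min(F+G',F'+G)-(G+G'),\\
\lfloor(F-G)/d\rfloor&=\lfloor(F+(d-1)G)/d\rfloor-G.
\end{align*}
So it is closed under maximum and absolute value, and it contains the floor of every rational affine function. Passing $F$ and $G$ through switches controlled by $\lfloor x(i)/s\rfloor$ multiplies $F-G$ by the indicator of $x(i)\ge s$. Taking differences, we can also multiply by the indicator of $x(i)=s$.

Let $T$ and $C$ be integers witnessing that $f$ is eventually Lipschitz. Partition $\N^k$ into finitely many cells according to the value of $\min(x,(T,\dots,T))$. We can multiply by the indicator of a cell, so it suffices to find, for each cell $O$, a member of $\mathcal D$ that agrees with $f$ on $O$. Two points of $O$ are joined by a shortest lattice path that changes only coordinates that are at least $T$. Hence $|f(x)-f(x')|\le C\|x-x'\|$ on $O$.

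Write the graph of $f$ over $O$ as a finite union of linear sets
\[
(b,b')+\N(p_1,q_1)+\dots+\N(p_r,q_r)
\]
with linearly independent periods, and consider one of them. The vectors $p_j\in\N^k$ are themselves independent. Indeed, a nontrivial integer relation $\sum_j a_jp_j=0$ would have $\sum_j a_jq_j\ne0$, and would yield two points of the graph over the same input. So there are rational affine functions $\xi_j$ with $\xi_j(b+\sum_i n_ip_i)=n_j$ for all $n_1,\dots,n_r$. Define
\[
\nu_j(x)=\max(0,\lfloor\xi_j(x)\rfloor),\qquad \hat x=b+\sum_j\nu_j(x)p_j.
\]
Then $\hat x\in O$ for every $x$, and $f(\hat x)=b'+\sum_j\nu_j(x)q_j$. Also, $\hat x=x$ on the domain of this linear set.

As in McShane's extension formula~\cite{McShane}, consider $x\mapsto f(\hat x)-C\|x-\hat x\|$. This function belongs to $\mathcal D$, is at most $f$ on $O$, and equals $f$ on the domain of the linear set. The maximum of these functions over the finitely many linear sets equals $f$ on $O$.
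\end{proof}

\begin{lemma}\label{lem:construct}
Let $f:\N^k\to\N^l$ be semilinear and eventually Lipschitz. There is a closed CRN of reversible reactions, each with at most two reactants and two products, with energies such that every forward reaction lowers the energy by $1$, and with the following property. Let $N=n+2$, and use volume $N$, forward rate constants $1$ and reverse rate constants $e^{-\beta}$. Then the CRN is detailed balanced, and
\[
\pi_x(c_\Gamma\ne f(x))=O(N^2e^{-\beta}).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:circuit}, there is one circuit with wires carrying $F_j$ and $G_j$, where $f_j=F_j-G_j$ for $j=1,\dots,l$. We may assume that none of these wires is a source. Feed each pair $F_j,G_j$ into a final min gate.

Give each wire its own species, and let the output $Y_j$ be the species of the wire $F_j$. The initial context supplies the constant sources and one molecule $D_0$ for each divide gate. The species $D_0,\dots,D_{d-1}$ are private to that gate. The table gives the reactions, together with masses $\mu$ and energies $E$.
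\[
\begin{array}{l|l|l|l}
\text{gate}&\text{reactions}&\text{masses}&\text{energies}\\\hline
\text{copy}&A\rev A'+A''&\mu_A=\mu_{A'}+\mu_{A''}&E_A=E_{A'}+E_{A''}+1\\
\text{sum}&A\rev Z,\quad A'\rev Z&\mu_A=\mu_{A'}=\mu_Z&E_A=E_{A'}=E_Z+1\\
\text{min}&A+A'\rev Z&\mu_A=\mu_{A'}=\mu_Z/2&E_A=E_{A'}=(E_Z+1)/2\\
\text{divide}&D_j+A\rev D_{j+1}\ \ (j<d-1)&\mu_A=\mu_Z/d&E_A=1+E_Z/d\\
&D_{d-1}+A\rev D_0+Z&\mu_{D_j}=1+j\mu_Z/d&E_{D_j}=jE_Z/d\\
\text{switch}&A+A'\rev Z+A'&\mu_A=\mu_Z,\ \mu_{A'}=1&E_A=E_Z+1,\ E_{A'}=0
\end{array}
\]
A wire that enters no gate has mass $1$ and energy $0$. The remaining values are assigned in reverse topological order. Each forward reaction conserves mass and lowers the energy by $1$. So all counts are $O(N)$, and the CRN is detailed balanced at $\lambda_S=Ne^{-\beta E_S}$.

Call a configuration \emph{finished} if no forward reaction applies. We claim that every finished $c\sim\sigma+x$ has $c_\Gamma=f(x)$. Fix any execution from $\sigma+x$ to a configuration $c$, and count reverse firings negatively. For a wire $W$, let $W^+$ be its initial count plus the net amount produced by the gate that it leaves. Let $W^-$ be the net amount consumed by the gate that it enters, or $0$ if there is none. Thus $c(W)=W^+-W^-\ge0$. Let $\val(W)$ be the value of $W$ in the circuit. We show, by induction in topological order and for all executions at once, that
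\[
W^+\le\val(W),\quad\text{with equality if $c$ is finished.}
\]
This is clear for sources.

For copy and sum gates, each output receives the net amount consumed from the inputs, and the inputs are exhausted if $c$ is finished. For a min gate, $Z^+=A^-=A'^-\le\min(A^+,A'^+)$, with equality if one input is exhausted.

A divide gate always has exactly one molecule $D_j$, and $A^-=dZ^++j$. So $Z^+=\lfloor A^-/d\rfloor\le\lfloor A^+/d\rfloor$, with equality if $c$ is finished.

For a switch, $A'^-=0$. If $\val(A')=0$, the induction hypothesis shows that $A'$ is absent throughout the execution, so $Z^+=0$. Otherwise $Z^+=A^-\le A^+$. If in addition $c$ is finished, then $A'$ is present and so $A$ is exhausted.

This completes the induction. In a finished configuration, the final min gate leaves $F_j-\min(F_j,G_j)=f_j(x)$ copies of $Y_j$, as claimed.

At equilibrium, each reaction and its reverse have the same mean propensity. An applicable forward reaction has propensity at least $1/N$, while every reverse reaction has propensity $O(Ne^{-\beta})$. So each forward reaction is applicable with probability $O(N^2e^{-\beta})$. A union bound finishes the proof.
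\end{proof}

Taking $\beta=(a+2)\ln N+O(1)$ gives a schedule that satisfies~\eqref{eq:slow} and has error at most $N^{-a}$. For a semilinear predicate $\phi$, the bounded function $(1-\phi,\phi)$ is eventually Lipschitz, and its two output species serve as voters. Together with Lemmas~\ref{lem:semilinear} and~\ref{lem:lip}, this proves our main theorem.

\begin{theorem}\label{thm:main}
A predicate is decidable at equilibrium if and only if it is semilinear. A function $f:\N^k\to\N^l$ is computable at equilibrium if and only if it is semilinear and eventually Lipschitz. In both cases, for any constant $a$, error at most $(n+2)^{-a}$ is achieved by a closed, detailed-balanced, at most bimolecular CRN with fixed energies, volume $n+2$, and $\beta=O(\log(n+2))$.
\end{theorem}

Condition~\eqref{eq:slow} does not directly cover the limit of zero temperature, but that limit gives the same class. A \emph{ground state} is a configuration of least energy in its class.

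\begin{corollary}
A function $f$ is semilinear and eventually Lipschitz if and only if there is a closed CRN of reversible reactions, with real energies, in which every ground state reachable from $\sigma+x$ has output $f(x)$, for all $x$.
\end{corollary}

\begin{proof}
In the CRN of Lemma~\ref{lem:construct}, ground states are finished. Conversely, take any CRN as in the statement. Let $c$ not be a ground state, and let $c'\sim c$ be a ground state nearest to $c$. Lemma~\ref{lem:exchange} gives a move $g$ with $c+g\sim c$ and $c'-g\sim c'$. The configuration $c'-g$ is nearer to $c$, so it is not a ground state, and hence $E\cdot g<0$. There are finitely many moves, so $E\cdot g\le-\delta$ for a constant $\delta>0$.

Choose rate constants that are detailed balanced at $\lambda_S=Ne^{-\beta E_S}$, where $N=n+2$. All counts are $O(N)$, so $w(c+g)/w(c)=\Omega(e^{\beta\delta}N^{-B})$. The map $c\mapsto c+g$ has boundedly many preimages at each point. Thus the probability of not being in a ground state is $O(N^Be^{-\beta\delta})$, which is at most $\frac14$ when $\beta$ is a large multiple of $\ln N$. Apply Theorem~\ref{thm:main}.
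\end{proof}

\section{Logarithmic energy is necessary}

At finite density the volume is $\Theta(n)$. If in addition $\beta E_S=o(\log n)$ for every species, then all activities are $n^{1+o(1)}$. We show that entropy then keeps every abundant input plentiful, so that one more copy of it goes unnoticed.

\begin{theorem}\label{thm:energy}
Suppose that a function or predicate $f$ is computed at equilibrium with $\lambda_S(x)=\|x\|^{1+o(1)}$ for every $S$. Then $f$ is a cut-off function. In particular, parity, majority and $\lfloor x/2\rfloor$ cannot be computed at finite density with energies $o(\log n)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:semilinear}, each set $\{x:f(x+e_i)\ne f(x)\}$ is semilinear. If $f$ is not cut-off, then for some $i$ this set contains a ray $b+\N p$ with $p(i)>0$. Take a regular sequence on this ray, and put $n=\|x_t\|$. Then $z_t(X_i)=\Theta(n)$. It suffices to show that $X_i\in J$. For then Lemma~\ref{lem:pump} with $v=u=e_i$ gives $f(x_t+e_i)=f(x_t)$ for large $t$, a contradiction.

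Suppose instead that $m_t(X_i)$ is constant. Pass to a subsequence along which
\[
\theta_S=\lim_t\frac{\log(1+|z_t(S)-m_t(S)|)}{\log n}\in[0,\infty]
\]
exists for every $S$. Choose $\gamma\in(0,1)$ larger than every $\theta_S$ that is less than $1$, and let $s=\lfloor n^\gamma\rfloor$. Starting at $m_t$, apply Lemma~\ref{lem:exchange} $s$ times, always toward $z_t$ and with the species $X_i$. For large $t$ this is possible, and it gives $c\sim m_t$ with
\[
c-m_t\sqsubseteq z_t-m_t,\qquad\|c-m_t\|\le Bs,\qquad c(X_i)-m_t(X_i)\ge s.
\]

Compare $w_t(c)$ with $w_t(m_t)$ one molecule at a time. Raising the count of $S$ to $j$ multiplies the weight by $\lambda_S/j$, and lowering it from $j$ multiplies the weight by $j/\lambda_S$.
\begin{itemize}
\item Each added $X_i$ contributes at least $n^{1-\gamma-o(1)}$, since its count stays $O(s)$.
\item Each other added molecule contributes at least $n^{-o(1)}$, since its count stays at most $z_t(S)=O(n)$.
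\item Each removed molecule with $\theta_S\ge1$ contributes at least $n^{-o(1)}$, since its count stays at least $n^{1-o(1)}$.
\item Only $o(s)$ molecules with $\theta_S<1$ are removed, and each contributes at least $n^{-1-o(1)}$.
\end{itemize}
So $\log(w_t(c)/w_t(m_t))\ge(1-\gamma-o(1))\,s\log n>0$. This is impossible, because $m_t$ is a mode.
\end{proof}

\section{Driven networks compute more at steady state}

We now keep every feature of Lemma~\ref{lem:construct} except balance. The network is closed and reversible, its volume is linear, its rate constants are inverse polynomials in $n$, and its output is read from the stationary distribution. Physically, violating detailed balance means coupling some reactions to a fuel supply that is not among the species.

Consider deterministic counter machines that start with $x$ in their first $k$ counters, and whose counters never exceed $n$. These decide the predicates computable in space $O(\log n)$~\cite{FMR}, including primality and $x_1x_2=x_3$. We use the counter simulation of~\cite{AADFP} with slow zero tests as in~\cite{SCWB}, and restart it at random times.

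\begin{theorem}\label{thm:driven}
Let $\phi$ be decided by such a machine. There is a closed CRN of reversible, at most bimolecular reactions, and a constant $N_0$, with the following property. In volume $N=n+N_0$, with rate constants that are fixed powers of $N$, the stationary distribution votes $\phi(x)$ with probability at least $2/3$, and with probability $1-O(1/N)$.
\end{theorem}

\begin{proof}
Each input molecule carries an unchanging label $i$ and one bit per counter. The species $X_i$ has label $i$ and all bits clear. The value of a counter is the number of molecules with its bit set. A single leader holds the program state $Q$.

Each instruction has the following form: if some molecule has a type in a given set, change the bits of one such molecule and go to $Q'$; otherwise go to $Q''$. The program first clears all bits, then sets bit $i$ in every molecule with label $i$, and then runs the machine. From any assignment of bits it halts correctly within $N^b$ instructions, for a constant $b$ and all large enough $N_0$. Leader states vote yes if they are accepting, and no otherwise.

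Implement each instruction by reactions $Q+S\to Q'+S'$ with rate constant $1$, one for each type $S$ in the given set, and a reaction $Q\to Q''$ with rate constant $\theta=N^{-b-2}$. Add a \emph{reset} from every leader state to the start state, with rate constant $\tau=N^{-2b-3}$. Finally, add the reverse of each of these reactions with rate constant $\eta=N^{-2b-4}$. The reachability class is finite and irreducible, so it has a unique stationary distribution.

Counting the trivial reset from the start state, resets form a Poisson process of rate $\tau$. In the stationary process, the time since the last reset is exponential with mean $1/\tau$. The vote is correct unless one of three things happened in that time.
\begin{itemize}
\item A reverse reaction fired. Their total propensity is $O(\eta)$, so this has probability $O(\eta/\tau)=O(1/N)$.
\item An instruction wrongly took its second branch. A correct first branch has propensity at least $1/N$, so this has probability at most $N^b\cdot\theta N=1/N$.
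\item An error-free run did not have time to halt. Its expected duration is at most $N^b/\theta$, so this has probability at most $\tau N^b/\theta=1/N$.
\end{itemize}
The total is $O(1/N)$, which is at most $1/3$ if $N_0$ is large enough.
\end{proof}

\section{Conclusion}

Semilinearity first appeared in chemical computation as the price of never making an error. We have shown that it is also the price of having the answer persist at equilibrium, even when errors are allowed. A well-mixed network that computes anything else must either be read before it equilibrates or be driven. The same holds for a semilinear function with unbounded jumps among large inputs, although such a function has an error-free irreversible implementation.

Several questions remain. Our construction uses an initial context, and we have not characterized leaderless computation at equilibrium. The proof of semilinearity is by compactness, so it gives no bound on the size of a semilinear description in terms of the network and $\varepsilon$. We have also not studied how quickly a network can approach an equilibrium that computes a given function.

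Finally, the driven networks of Theorem~\ref{thm:driven} are strongly driven: the free energy dissipated around a cycle of reactions can grow with $\log n$. What can be computed at steady state when this dissipation is bounded by a constant? An answer would show how much fuel it takes to pass from semilinear to general computation.

\end{document}
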